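\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp trilinear Strichartz estimates on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal gain in Bourgain's refined trilinear Strichartz estimate on the circle. For frequencies $N_1\ge N_2\ge N_3$ with $N_1\gg N_3$ and a time interval of length $T\le1$, the constant is $O(T^{1/2}+(N_3/N_1)^{1/2})$ as soon as one of $T$ and $N_3/N_1$ is polynomially small. There is no logarithmic loss, both terms are attained, and the smallness assumption cannot be deleted. For polynomially separated frequencies we also obtain loss-free bilinear estimates beyond the critical exponent. The proof combines decoupling for sets in convex position with a two-ends decomposition and an iteration on superlevel sets.
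\end{abstract}

\maketitle

\section{Introduction}

The $L^6$-Strichartz estimate on the circle is the discrete Fourier restriction inequality
\[
\Big\|\sum_{|k|\le N}a_ke^{i(kx-k^2t)}\Big\|_{L^6(\T^2)}\le K_6(N)\|a\|_{\ell^2}.
\]
Bourgain \cite{Bo93} proved that $(\log N)^{1/6}\lesssim K_6(N)\lesssim_\varepsilon N^\varepsilon$. After progress through decoupling \cite{BD,GMW,GLY}, the lower bound was shown to be sharp by Deng--Fan--Guo--Guo--Luo \cite{DFGGL} and Li--Yung \cite{LY}. On time intervals of length $T$, Xu--Yang--Zhang \cite{XYZ} obtained the constant $(1+T\log N)^{1/6}$, improving on \cite{McC,SY}.

Products of solutions with separated frequencies satisfy better bounds. For dyadic numbers $N_1\ge N_2\ge N_3\ge1$ and $0<T\le1$, let $\cC=\cC(T;N_1,N_2,N_3)$ be the best constant in
\begin{equation}\label{eq:tri}
\int_{[0,T]\times\T}\prod_{j=1}^3|e^{it\Delta}f_j|^2\,dx\,dt\le\cC\prod_{j=1}^3\|f_j\|_2^2,
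\qquad \supp\hat f_j\subseteq[N_j,2N_j].
\end{equation}
Bourgain \cite{Bo04} showed that $\cC$ is bounded by an unspecified negative power of $N_1$ if both $T$ and $N_3/N_1$ are polynomially small. Schippa found an explicit power.

\begin{theorem}[{\cite[Theorem~1.2]{Sch}}]\label{thm:Schippa}
Let $0<\alpha,\beta\le1$ and $N_1>N_3^{1+\beta}$. Then
\[
\cC(N_1^{-\alpha};N_1,N_2,N_3)\lesssim_{\varepsilon,\beta}(\log N_1)^{12+\varepsilon}N_1^{-\alpha\beta/8}.
\]
\end{theorem}

Our main result is the sharp form of this estimate. It needs only one of the two smallness assumptions.

\begin{theorem}\label{thm:main}
Let $N_1\ge8N_3$ and $0<T\le1$. Suppose that for some $\gamma\in(0,1]$
\begin{equation}\label{eq:hyp}
\min(T,N_3/N_1)\le N_3^{-\gamma}.
\end{equation}
Then
\begin{equation}\label{eq:main1}
\cC\lesssim_\gamma T^{1/2}+(N_3/N_1)^{1/2}.
\end{equation}
If in addition $N_2\le N_1/4$, then
\begin{equation}\label{eq:main2}
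\cC\lesssim_\gamma\min(T^{1/2},TN_3)+N_3/N_1.
\end{equation}
Without \eqref{eq:hyp}, both estimates hold with $N_3^\varepsilon T^{1/2}$ in place of $T^{1/2}$ and a constant depending only on $\varepsilon>0$.
\end{theorem}

The next theorem shows that every term is needed. Its logarithmic terms show that both estimates become false if \eqref{eq:hyp} is deleted.

\begin{theorem}\label{thm:lower}
Let $N_1\ge8N_3$ and $N_1^{-1}\le T\le1$. Then
\begin{align*}
\cC(T;N_1,N_1,N_3)&\gtrsim T^{1/2}+(N_3/N_1)^{1/2}(1+T\log N_3),\\
\cC(T;N_1,N_3,N_3)&\gtrsim\min(T^{1/2},TN_3)+(N_3/N_1)(1+T\log N_3).
\end{align*}
\end{theorem}

If $N_3^{1+\beta}<N_1<8N_3$, then $N_1\lesssim_\beta1$. Hence the two theorems settle the problem in the setting of Theorem \ref{thm:Schippa}, including the unit time interval $\alpha=0$.

\begin{corollary}
For $0\le\alpha\le1$, $0<\beta\le1$ and large $N_1$,
\[
\max_{N_2,N_3:\ N_3^{1+\beta}<N_1}\cC(N_1^{-\alpha};N_1,N_2,N_3)\sim_\beta N_1^{-\frac12\min\left(\alpha,\frac{\beta}{1+\beta}\right)}.
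\]
\end{corollary}

The closest earlier results concern $N_2=N_3$. The bound $T^{1/2}+N_3/N_1$ for this case appears in work of McConnell \cite[Proposition~5.10]{McC}, which is based on counting lattice points; we refer to its formulation in \cite[Section~1.1]{SY}. Skouloudis--Yu \cite[Appendix~A]{SY} proved it with a loss $N_3^\varepsilon$ by the high-low method. So the exponents in \eqref{eq:main2} are not new. By Theorem \ref{thm:lower}, the loss-free bound requires some restriction on the parameters, and Theorem \ref{thm:main} shows that \eqref{eq:hyp} suffices.

The worst case in Theorem \ref{thm:Schippa} is $N_2=N_1$. There the results of \cite{McC,SY}, combined with H\"older's inequality and the linear estimate, give $T^{1/4}+(N_3/N_1)^{1/2}$ up to a factor $N_1^\varepsilon$. Estimate \eqref{eq:main1} doubles the exponent of $T$ and has no loss.

The absence of a loss comes from the fact that frequency separation raises the critical exponent. In bilinear form, the linear theory stops at $q=3$.

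\begin{theorem}\label{thm:super}
Let $k\ge1$ be an integer, $2<q<3+\frac1{2^k-1}$ and $N^{-1}\le T\le1$. Suppose that $\hat f$ and $\hat g$ are supported in two intervals at distance at least $N$, each containing at most $M\le N^{1-2^{-k}}$ integers. Then
\[
\int_{[0,T]\times\T}|e^{it\Delta}f\,e^{it\Delta}g|^q\,dx\,dt\lesssim_{k,q}\Big(T^{2-q/2}+\frac{M^{q-2}}N\Big)\|f\|_2^q\|g\|_2^q.
\]
In particular, the constant is bounded for $T=1$. If $M\sim N^{1-2^{-k}}$, no uniform bound holds for $q>3+\frac1{2^k-1}$.
\end{theorem}

Our iteration is a superlevel set version of the one in \cite{Sch}, which goes back to Wooley's efficient congruencing \cite{Woo} and its interpretation by Li \cite{Li}. Asymmetric superlevel set estimates also play a central role in \cite{SY}. Our main new input is the linear decomposition in Proposition \ref{prop:structure}. To prove it we adapt the interlacing argument with consecutive blocks of Cushman--Demeter--Wu \cite{CDW} from points to sets in convex position. We also use a duality argument in the spirit of Wolff's two-ends reduction \cite{Wol}. Loss-free linear estimates for $p<6$ were proved in \cite{DFGGL} on the full period, and in \cite{Du} for decoupling into caps of equal size. We prove the short-time variant that we need directly.

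\begin{remark}
Two questions are not settled here. When \eqref{eq:hyp} fails, our upper and lower bounds match only up to $N_3^\varepsilon$; we expect the lower bounds to be the truth. Also, we do not determine $\cC$ for each individual $N_2$ with $N_3\ll N_2\ll N_1$.
\end{remark}

\emph{Outline of the paper.} Section \ref{sec:prelim} reduces Theorem \ref{thm:main} to two asymmetric bilinear estimates and explains the strategy. Section \ref{sec:chains} treats decoupling for sets in convex position, and Section \ref{sec:linear} derives the linear decomposition. Theorems \ref{thm:main} and \ref{thm:super} are proved in Section \ref{sec:proof}. The examples are given in Section \ref{sec:lower}.

\medskip

\textbf{Basic notations:}
\begin{itemize}
\item $\T=\R/(2\pi\Z)$. Unless stated otherwise, space-time integrals and norms are taken over $\T\times\R$.
\item We use the characters $e^{i(nx-\omega t)}$, $(n,\omega)\in\Z\times\R\subseteq\R^2$. The \emph{spectrum} of $F$ is the support of its space-time Fourier transform $\hat F$.
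\item For a bounded interval $I$, $\#I$ is the number of integers in $I$, and $F_I$ is the part of $F$ with $n\in I$.
\item Implicit constants may depend on exponents such as $p,q,\varepsilon,\delta$. They never depend on the functions or on the size parameters $H,K,M,N,\ell$. Constants depending on $K$ are written $C_K$.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and bilinear estimates}
For $H\ge1$ and a bounded interval $I$, let $X_H(I)$ be the Hilbert space of $F\in L^2(\T\times\R)$ with spectrum in $\{n\in I,\ |\omega-n^2|\le H\}$, normed by
\[
\|F\|_{X_H}=H^{1/2}\|F\|_2.
\]
Its elements are continuous and vanish at infinity. By Cauchy--Schwarz,
\begin{equation}\label{eq:Bern}
\|F\|_\infty^2\le\#I\,\|F\|_{X_H}^2.
\end{equation}
We need two standard bilinear estimates.

\begin{lemma}\label{lem:bil}
(i) If $F\in X_H(I)$, $G\in X_{H'}(I')$, $H\le H'$ and $\dist(I,I')\ge N\ge1$, then
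\[
\|FG\|_2^2\lesssim(1/H'+1/N)\|F\|_{X_H}^2\|G\|_{X_{H'}}^2.
\]
(ii) If $F_\Theta\in X_H(\Theta)$ for finitely many intervals $\Theta$ at mutual distance at least $H$, then
\[
\Big\|\sum_{\Theta\ne\Theta'}F_\Theta\overline{F_{\Theta'}}\Big\|_2\lesssim H^{-1/2}\sum_\Theta\|F_\Theta\|_{X_H}^2.
\]
\end{lemma}

\begin{proof}
Fix an output frequency $(n,\omega)$. By Cauchy--Schwarz and Plancherel, it suffices to bound the measure of the set of contributing frequencies $(n_1,\omega_1)$ of the first factor by $O(H(1+H'/N))$ in (i) and by $O(H)$ in (ii). Given $n_1$, the variable $\omega_1$ lies in an interval of length $2H$. In (i), $y=2n_1-n$ satisfies $|y|\ge N$ and $|y^2+n^2-2\omega|\le4H'$, which leaves $O(1+H'/N)$ values of $n_1$. In (ii), $|n|\ge H$ and $|n(2n_1-n)-\omega|\le2H$, which leaves $O(1)$ values.
\end{proof}

\subsection{Initial reductions}\label{ssec:red}
Given $1\le H\le N$, we call $(F,G)$ \emph{admissible} if $F\in X_H(I)$ and $G\in X_H(I')$ have norm at most $1$ and $\dist(I,I')\ge N$. The following is proved in Section \ref{sec:proof}.

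\begin{proposition}\label{prop:asym}
Let $(F,G)$ be admissible, $1\le M\le N$ and $\#I'\le M$. Then for $\varepsilon>0$
\begin{align}
\int|F|^2|G|^4&\lesssim_\varepsilon M^\varepsilon H^{-1/2}+M/N,\label{eq:asym1}\\
\int|F|^4|G|^2&\lesssim_\varepsilon M^\varepsilon H^{-1/2}+(M/N)^{1/2}.\label{eq:asym2}
\end{align}
If $M\le N^{1-\delta}$ with $\delta>0$, both estimates hold without $M^\varepsilon$, with constants depending on $\delta$.
\end{proposition}

We check that this implies Theorem \ref{thm:main}. Put $H=1/T$, $N=N_1/4$ and $M=N_3+1\le N$. Fix a Schwartz function $\eta$ with $\supp\hat\eta\subseteq[-1,1]$ and $|\eta|\ge1$ on $[0,1]$. Then
\begin{equation}\label{eq:cutoff}
F_j=\eta(t/T)e^{it\Delta}f_j\in X_H([N_j,2N_j]),\qquad\|F_j\|_{X_H}\sim\|f_j\|_2,
\end{equation}
and it suffices to estimate $\int|F_1F_2F_3|^2$. Let $\rho=(N_3/N_1)^{1/2}$ if $N_2\ge N_1/2$, and $\rho=N_3/N_1$ otherwise. We claim that
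\begin{equation}\label{eq:red}
\cC\lesssim_\varepsilon N_3^\varepsilon T^{1/2}+\rho,\qquad\text{and}\qquad\cC\lesssim_\delta T^{1/2}+\rho\quad\text{if }M\le N^{1-\delta}.
\end{equation}

Suppose first that $N_2\ge N_1/2$. For $T\ge1/N$, apply \eqref{eq:asym2} to both factors in
\[
\int|F_1F_2F_3|^2\le\Big(\int|F_1|^4|F_3|^2\Big)^{1/2}\Big(\int|F_2|^4|F_3|^2\Big)^{1/2}.
\]
At $T=1/N$ and with $\varepsilon=1/2$ this gives $\cC\lesssim\rho$, which covers smaller $T$ by monotonicity.

Now suppose that $N_2\le N_1/4$. Lemma \ref{lem:bil}(i) and \eqref{eq:Bern} give, for every $T\le1$,
\begin{equation}\label{eq:easy}
\cC\lesssim TN_3+N_3/N_1.
\end{equation}
So we may again assume $H\le N$. Split $F_1$ and $F_2$ into pieces $F_{1,\tau}$ and $F_{2,\tau'}$ with $N_3$ consecutive frequencies each. Let $(n_j)$ and $(n_j')$ be frequency triples contributing to the same point of the spectrum of the product. With $k_j=n_j-n_j'$ and $s_j=n_j+n_j'$ we have
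\[
k_1+k_2+k_3=0,\qquad|k_1(s_1-s_2)+k_3(s_3-s_2)|\le6H.
\]
Since $s_1-s_2\ge N_1$, $|s_3-s_2|\le N_1$ and $|k_3|\le N_3$, it follows that $|k_1|+|k_2|\lesssim N_3$. Thus the products $F_{1,\tau}F_{2,\tau'}F_3$ are almost orthogonal, and
\[
\int|F_1F_2F_3|^2\lesssim\sum_{\tau,\tau'}\Big(\int|F_{1,\tau}|^2|F_{2,\tau'}|^4\Big)^{1/2}\Big(\int|F_{1,\tau}|^2|F_3|^4\Big)^{1/2}.
\]
Applying \eqref{eq:asym1} and summing proves \eqref{eq:red}.

Finally, assume \eqref{eq:hyp} and take $\delta=\gamma/8$. If $M>N^{1-\delta}$, then $N\le M^2$ and $N_3/N_1\gtrsim N_3^{-\gamma/4}$. In that case \eqref{eq:hyp} forces $N_3\lesssim_\gamma1$ or $T\le N_3^{-\gamma}$. Either way,
\[
N_3^{\gamma/4}T^{1/2}\lesssim_\gamma N_3^{-\gamma/4}\lesssim\rho.
\]
So \eqref{eq:red} gives $\cC\lesssim_\gamma T^{1/2}+\rho$ in all cases. Together with \eqref{eq:easy}, this is Theorem \ref{thm:main}.

\subsection{Overview of the argument}
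A normalized wave packet that stays coherent for time $1/H$ has height at most about $H^{1/4}$. We therefore study, for $\ell\ge1$,
\begin{equation}\label{eq:W}
W(F,G;\ell)=\int_{\{|G|>\ell H^{1/4}\}}|F|^2|G|^2.
\end{equation}
Our aim is the bound $W\lesssim N^{-1}+H^{-1}\ell^{-b}$ with some $b>2$, which can be integrated over the levels without a logarithm.

The linear decomposition splits the superlevel set in two. On one part, $G$ is dominated by a function with modulation $\ell^4H$ and correspondingly small $L^2$-norm, and Lemma \ref{lem:bil}(i) applies. On the other part, $G$ is small in $L^p$ for every $p\in(4,6)$. This gives every $b<2$. To pass $b=2$, we exchange the roles of $F$ and $G$ and use orthogonality to shorten the frequency interval from $M$ to $M^2/N$. If $M\le N^{1-\delta}$, this process ends after $O_\delta(1)$ steps.

\section{Decoupling for convex chains}\label{sec:chains}

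\subsection{Half-plane projections}
Let $R$ be the Fourier projection to a half-plane $\{\pm(\omega-\xi n-c)>0\}$. Up to conjugation by $e^{ict}$, it acts as a Riesz projection on each line $t\mapsto(x+\xi t,t)$. Hence it is bounded on $L^p$ for $1<p<\infty$, uniformly in $\xi$ and $c$. We need two further facts.

First, the Riesz projection maps $L^\infty(\R)$ to $\mathrm{BMO}(\R)$. The sharp maximal function inequality \cite{FS} gives $\|u\|_p^p\lesssim\|u\|_{\mathrm{BMO}}^{p-4}\|u\|_4^4$ on $\R$. Applying this on each line, we obtain for $h\in L^2\cap L^\infty$ and $4<p<\infty$
\begin{equation}\label{eq:BMO}
\|Rh-h\|_p^p\lesssim\|h\|_\infty^{p-4}\|Rh-h\|_4^4.
\end{equation}

Second, any $K$ such projections satisfy
\begin{equation}\label{eq:Meyer}
\Big\|\Big(\sum_{i=1}^K|R_ih_i|^2\Big)^{1/2}\Big\|_4\lesssim_\varepsilon K^\varepsilon\Big\|\Big(\sum_{i=1}^K|h_i|^2\Big)^{1/2}\Big\|_4.
\end{equation}
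To see this, let $\mathcal M$ be the maximal operator over segments in the $K$ corresponding directions. Katz \cite{Katz} proved that its norm on $L^2(\R^2)$ is $O(\log(2K))$ for arbitrary directions. The same holds on $\T\times\R$: restrict to segments of bounded length, apply the theorem to a periodic function cut off to $|x|\le L$, let $L\to\infty$, and then remove the restriction. Interpolation with the trivial bound $O(K)$ on $L^{3/2}$ shows that $\mathcal M$ has norm $O(K^\varepsilon)$ on $L^{2/s}$ for some $s=s(\varepsilon)>1$. The C\'ordoba--Fefferman inequality \cite{CF}, applied on each line, gives
\[
\int|R_ih_i|^2w\lesssim_s\int|h_i|^2(\mathcal Mw^s)^{1/s}.
\]
Summing in $i$ and taking the supremum over $w\ge0$ with $\|w\|_2=1$ yields \eqref{eq:Meyer}.

\subsection{Convex chains}
Compact sets $P_1,\dots,P_J\subseteq\R^2$ form a \emph{convex chain} if, for all choices of points $z_a\in P_a$, the first coordinates increase strictly with $a$, and
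\[
\operatorname{slope}(z_a,z_b)<\operatorname{slope}(z_b,z_c)\qquad(a<b<c).
\]

For $I=[a,b]$, let $P(I)$ be the triangle with vertices $(a,a^2)$, $(b,b^2)$ and $(\frac{a+b}2,ab)$. It is bounded by a chord and two tangents of the parabola. The function $\omega-(a+b)n+ab$ is nonpositive on $P(I)$. At the vertices of $P([c,d])$ it takes the values
\[
(c-a)(c-b),\qquad(d-a)(d-b),\qquad\tfrac12\big[(c-a)(d-b)+(c-b)(d-a)\big],
\]
which are positive if $[c,d]\cap I=\emptyset$. So the triangles over disjoint closed intervals form a convex chain. Comparing $n^2$ with the chord and the tangents also shows that
\begin{equation}\label{eq:contain}
\{a+2H\le n\le b-2H,\ |\omega-n^2|\le H\}\subseteq P([a,b])\qquad(H\ge1).
\end{equation}

Let $F_a\in L^2$ have spectrum in the member $P_a$ of a convex chain. Given a partition of the indices into at most $K$ consecutive blocks $\cA_i$, write
\[
G_i=\sum_{a\in\cA_i}F_a,\qquad B_i=|G_i|^2-\sum_{a\in\cA_i}|F_a|^2.
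\]

\begin{lemma}\label{lem:sector}
For $2<q\le3$ we have $\|\sum_iB_i\|_q^q\lesssim_\varepsilon K^{q-2+\varepsilon}\sum_i\|B_i\|_q^q$.
\end{lemma}

\begin{proof}
The slopes between distinct members of one block are smaller than those of any later block. So the spectra of the $B_i$ lie in disjoint double sectors $\{n\ne0,\ \xi_i\le\omega/n\le\xi_i'\}$. The projection $\Pi_i$ to such a sector has the form $R(1-R')+R'(1-R)$. The map $(h_i)\mapsto\sum\Pi_ih_i$ therefore has norm at most $1$ from $\ell^2L^2$ to $L^2$, and norm $O_r(K)$ from $\ell^rL^r$ to $L^r$ for $3<r<\infty$. Interpolate, with $r$ large.
\end{proof}

The next lemma is the interlacing property of \cite[Lemma~2.5]{CDW}.

\begin{lemma}\label{lem:inter}
Let $a<b<c$ and $a'<b'<c'$ denote indices of a convex chain.

(i) If $a,b,a',b'$ are distinct, then $P_a+P_b$ and $P_{a'}+P_{b'}$ are disjoint.

(ii) If all six indices are distinct, $a<a'$, and $P_a+P_b+P_c$ meets $P_{a'}+P_{b'}+P_{c'}$, then $a<a'<b'<b<c<c'$.
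\end{lemma}

\begin{proof}
A common point gives a relation $\sum_l\epsilon_lz_l=0$ among four or six points, ordered from left to right. Here $\epsilon_l=\pm1$, $\sum\epsilon_l=0$, and we may take $\epsilon_1=1$. With $S_l=\epsilon_1+\dots+\epsilon_l$, summation by parts gives $\sum_lS_l(z_{l+1}-z_l)=0$.

The edges $z_{l+1}-z_l$ have positive first coordinates and strictly increasing slopes. If the nonzero $S_l$ changed sign at most once, a suitable functional $\xi n-\omega$ would be positive on every nonzero term. So there are at least two sign changes. This is impossible for four points. For six points it forces $(S_1,\dots,S_5)=(1,0,-1,0,1)$, which is the stated order.
\end{proof}

\subsection{The decoupling inequalities}

\begin{proposition}\label{prop:dec}
Let $F=\sum_{a=1}^JF_a$ be as above, and let $g_0=\sum_a|F_a|^2$. Then
\[
\|F\|_4^4\lesssim\int g_0^2,\qquad\|F\|_6^6\lesssim_\varepsilon J^{2+\varepsilon}\sum_a\|F_a\|_6^6.
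\]
\end{proposition}

\begin{proof}
Let $Z=\sum_{a<b}F_aF_b$. If $\zeta\in P_a+P_b$ with $a<b$, then by Lemma \ref{lem:inter}(i) only pairs containing $a$ or $b$ contribute to $\hat Z(\zeta)$. Their sum is $(F_a+F_b)F-F_a^2-F_b^2-F_aF_b$. Hence
\[
|\hat Z(\zeta)|^2\lesssim\sum_c|\widehat{F_cF}(\zeta)|^2+\sum_{c,d}|\widehat{F_cF_d}(\zeta)|^2.
\]
Since $|F|^2\le2|Z|+g_0$, Plancherel gives $\int|F|^4\lesssim\int g_0|F|^2+\int g_0^2$. The first claim follows by absorption.

For the second claim, fix a large integer $K$ and let $J$ be a power of $K$. Let $D(J)$ be the least constant $D\ge1$ such that
\[
\|F\|_6^6\le D\,\Sigma,\qquad\Sigma:=J^2\sum_a\|F_a\|_6^6,
\]
for all chains with at most $J$ members. Split the indices into $K$ consecutive blocks of size at most $J/K$, and put $g=\sum_i|G_i|^2=g_0+\sum_iB_i$. By H\"older's inequality and the definition of $D$,
\[
\int g_0^3\le\Sigma,\qquad\sum_i\|B_i\|_3^3\lesssim K^{-2}D(J/K)\Sigma.
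\]
Lemma \ref{lem:sector} therefore gives
\begin{equation}\label{eq:g3}
\int g^3\lesssim_\varepsilon\big(1+K^{-1+\varepsilon}D(J/K)\big)\Sigma.
\end{equation}
Now let $Z=\sum_{i<j<k}G_iG_jG_k$. The identity $F^3=6Z+3F\sum G_i^2-2\sum G_i^3$ and absorption give
\begin{equation}\label{eq:F6}
\|F\|_6^6\lesssim\|Z\|_2^2+\int g^3.
\end{equation}

Fix a frequency $\zeta$. Call $(a,b,c)\in\cA_i\times\cA_j\times\cA_k$, with $i<j<k$, an \emph{active triple of type} $(i,j,k)$ if $\zeta\in P_a+P_b+P_c$. Choose a maximal family of active triples with distinct types and with no index in common. By Lemma \ref{lem:inter}(ii), any two of the selected types can be ordered so that $i\le i'$, $j\ge j'$ and $k\le k'$. So the numbers $i-j+k\in[1,K]$ are distinct. The family thus has at most $K$ members, and the set $\mathcal E$ of its indices has at most $3K$ elements.

Put $G_i^\circ=G_i-\sum_{a\in\mathcal E\cap\cA_i}F_a$. If the type $(i,j,k)$ was not selected, then by maximality the Fourier transform of $G_i^\circ G_j^\circ G_k^\circ$ vanishes at $\zeta$. For these types we may replace $G_iG_jG_k$ by $G_iG_jG_k-G_i^\circ G_j^\circ G_k^\circ$. Expanding gives at most $C_K$ terms $\pm F_aUV$, where $U$ and $V$ belong to the list of all $G_i$ and all $F_b$. By Cauchy--Schwarz,
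\[
|\hat Z(\zeta)|^2\le2K\sum_{i,j,k}|\widehat{G_iG_jG_k}(\zeta)|^2+C_K\sum_{a,U,V}|\widehat{F_aUV}(\zeta)|^2,
\]
where we have enlarged the sums to run over all indices, independently of $\zeta$. Plancherel's theorem and Young's inequality yield
\[
\|Z\|_2^2\le2K\int g^3+C_K\int g_0(g+g_0)^2\le3K\int g^3+C_K'\Sigma.
\]
With \eqref{eq:g3} and \eqref{eq:F6}, we obtain $D(J)\le C_\varepsilon K^\varepsilon D(J/K)+C_{K,\varepsilon}$. Choosing $K$ with $K^\varepsilon\ge C_\varepsilon$ and iterating gives $D(J)\lesssim_\varepsilon J^{2\varepsilon}$.
\end{proof}

Between the two exponents there is a gain whenever the square function is small.

\begin{proposition}\label{prop:gain}
Let $Q_i$ be the Fourier projections to the triangles over at most $K$ disjoint closed intervals. Let $4<p<6$ and $\theta,D>0$. If $h_i\in L^2\cap L^\infty$ satisfy
\[
\max_i\|h_i\|_p\le K^{-1/2}D,\qquad\Big\|\Big(\sum_i|h_i|^2\Big)^{1/2}\Big\|_p\le\theta D,
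\]
then $\|\sum_iQ_ih_i\|_p^p\lesssim_\varepsilon K^\varepsilon\theta^{6-p}D^p$.
\end{proposition}

\begin{proof}
Normalize $D=1$. Each $Q_i$ is a product of three half-plane projections. For $\lambda>0$ let $h_i^\lambda=h_i1_{\{|h_i|>\theta\lambda K^{-1/2}\}}$. Apply the $L^6$-estimate of Proposition \ref{prop:dec} to $\sum Q_i(h_i-h_i^\lambda)$. Apply the $L^4$-estimate and \eqref{eq:Meyer} to $\sum Q_ih_i^\lambda$. This gives
\[
K^{-\varepsilon}\Big|\Big\{\Big|\sum_iQ_ih_i\Big|>\lambda\Big\}\Big|\lesssim\frac{K^2}{\lambda^6}\sum_i\|h_i-h_i^\lambda\|_6^6+\frac1{\lambda^4}\int\sum_j|h_j|^2\sum_i|h_i^\lambda|^2.
\]
After integration against $\lambda^{p-1}d\lambda$, the right side is bounded by a constant times
\[
\theta^{6-p}K^{p/2-1}\sum_i\|h_i\|_p^p+\theta^{4-p}K^{p/2-2}\sum_i\int|h_i|^{p-2}\sum_j|h_j|^2.
\]
By H\"older's inequality, each of the two terms is at most $\theta^{6-p}$.
\end{proof}

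Note that \eqref{eq:BMO}, Lemma \ref{lem:sector} and Proposition \ref{prop:gain} are unchanged if $dx\,dt$ is multiplied by a constant.

\section{Linear estimates on superlevel sets}\label{sec:linear}

\subsection{Functions without high peaks}
Let $\mathcal I_H$ be the family of intervals $[kH,(k+1)H)$, $k\in\Z$. For $H=1$, the next proposition amounts to the subcritical estimate of \cite{DFGGL}. What matters here is its dependence on $H$.

\begin{proposition}\label{prop:flat}
Let $4<p<6$, and suppose that $F\in X_H(I)$ satisfies
\begin{equation}\label{eq:flat}
\|F\|_{X_H}^2+H^{-1/2}\sum_{\Theta\in\mathcal I_H}\|F_\Theta\|_\infty^2\le1.
\end{equation}
Then $\|(|F|-6H^{1/4})_+\|_p\lesssim_pH^{1/4-2/p}$.
\end{proposition}

\begin{proof}
\emph{Step 1: Normalization.} Put $q=p/2$ and $Y=H^{-1/4}F$. In this proof, all Lebesgue norms refer to the measure $H^2dx\,dt$, while the $X_H$-norm keeps its meaning. Keep only the intervals $\Theta$ with $F_\Theta\ne0$ and with $k$ in one residue class modulo $6$. Their closed $2H$-neighbourhoods $\Theta^*$ are disjoint. By \eqref{eq:contain}, the spectra of the $Y_\Theta$ lie in the convex chain $(P(\Theta^*))$.

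Let $m_\Theta=\|F_\Theta\|_{X_H}^2+\|Y_\Theta\|_\infty^2$. For a nonempty family $\cA$ of these intervals, set
\[
m_\cA=\sum_{\Theta\in\cA}m_\Theta,\qquad Y_\cA=\sum_{\Theta\in\cA}Y_\Theta,\qquad B_\cA=|Y_\cA|^2-\sum_{\Theta\in\cA}|Y_\Theta|^2.
\]
By definition and by Lemma \ref{lem:bil}(ii),
\begin{equation}\label{eq:B2}
|Y_\cA|^2\le m_\cA+B_\cA,\qquad\|B_\cA\|_2\lesssim m_\cA.
\end{equation}
We will show that the finite number $\Phi=\max_\cA\|B_\cA\|_q/m_\cA$ is $O_p(1)$. This suffices: \eqref{eq:flat} gives $m_\cA\le1$, so $(|Y_\cA|-1)_+\le|B_\cA|^{1/2}$, and we sum over the six residue classes.

Fix a maximizing family $\cA$. Since $\Phi$ is invariant under multiplication of $F$ by a scalar, we may assume $m_\cA=1$. Let $K$ be a large integer depending on $p$. We may also assume $\Phi\ge K$. We will twice use the elementary fact that, for a constant $A>0$ and functions $u,v\ge0$,
\begin{equation}\label{eq:elem}
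u\le A+v\quad\Longrightarrow\quad\|u\|_q^q\le(2A)^{q-2}\|u\|_2^2+2^q\|v\|_q^q.
\end{equation}

\emph{Step 2: Blocks of small mass.} Fewer than $K$ intervals have $m_\Theta>1/K$. Group the others, from left to right, into at most $K$ consecutive blocks of mass $m_i\le2/K$. Write $Y_i$ and $B_i$ for the corresponding functions, and let
\[
h_i=Y_i1_{\{|Y_i|^2>2m_i\}}.
\]
By \eqref{eq:B2}, $|h_i|^2\le2|B_i|$. Hence
\begin{equation}\label{eq:hi}
\|h_i\|_4^2\lesssim m_i,\qquad\|h_i\|_p^2\le4\Phi/K,\qquad\|Y_i-h_i\|_\infty\le2.
\end{equation}
We have $|Y_\cA-\sum h_i|\le3K$, and thus $|B_\cA|\le C_K+2|\sum h_i|^2$. From \eqref{eq:B2} and \eqref{eq:elem} we obtain
\begin{equation}\label{eq:Phi}
\Phi\lesssim C_K+\Big\|\sum_ih_i\Big\|_p^2.
\end{equation}

\emph{Step 3: Restoring the spectra.} Let $Q_i$ be the projection to the triangle over the convex hull of the intervals $\Theta^*$ in the $i$-th block. These hulls are disjoint. Write $Q_i=R_1R_2R_3$, where each half-plane projection fixes $Y_i$. Then $(R_j-1)h_i=-(R_j-1)(Y_i-h_i)$. By \eqref{eq:BMO} and \eqref{eq:hi}, $\|(R_j-1)h_i\|_p\lesssim1$. Since
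\[
Q_i-1=(R_1-1)+R_1(R_2-1)+R_1R_2(R_3-1),
\]
it follows that $\|Q_ih_i-h_i\|_p\lesssim1$. So \eqref{eq:Phi} also holds with $Q_ih_i$ in place of $h_i$.

\emph{Step 4: Contraction.} By \eqref{eq:B2} and \eqref{eq:hi},
\[
\sum_i|h_i|^2\le1+\Big|\sum_iB_i\Big|,\qquad\Big\|\sum_i|h_i|^2\Big\|_2\lesssim1.
\]
Use \eqref{eq:elem}, Lemma \ref{lem:sector} with $\varepsilon=1/4$, and $\|B_i\|_q\le2\Phi/K$. As $q<3$ and $\Phi\ge K$, we get
\[
\Big\|\sum_i|h_i|^2\Big\|_q\lesssim1+K^{-3/(4q)}\Phi\lesssim K^{-1/4}\Phi.
\]
Proposition \ref{prop:gain}, with $D^2=4\Phi$, $\theta\sim K^{-1/8}$ and $\varepsilon=(6-p)/16$, now gives
\[
\Phi\le C_{K,p}+C_pK^{-\frac{6-p}{8p}}\Phi.
\]
For $K$ large the last term is absorbed, and $\Phi\lesssim_p1$.
\end{proof}

\subsection{A two-ends decomposition}
A high peak lasts only a short time, so it can be moved into a space of larger modulation. The constant $1$ in the next lemma allows us to repeat this indefinitely.

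\begin{lemma}\label{lem:twoends}
For every $F\in X_H(I)$ there is $F'\in X_{2H}(I)$ such that
\[
\|F'\|_{X_{2H}}\le\|F\|_{X_H},\qquad\sum_{\Theta\in\mathcal I_{2H}}\|(F-F')_\Theta\|_\infty^2\lesssim H^{1/2}\|F\|_{X_H}^2.
\]
\end{lemma}

\begin{proof}
By orthogonality we may treat each $I\cap\Theta$ separately. So assume $|I|\le2H$ and $\|F\|_{X_H}=1$. The reproducing kernel of $X_H(I)$ is $k_H(z-z')$, where
\[
k_H(x,t)=\frac1{2\pi^2}\frac{\sin(Ht)}{Ht}\sum_{n\in I}e^{i(nx-n^2t)}.
\]
By van der Corput's second derivative test \cite[Theorem~2.2]{GK}, the sum is $O(|t|^{-1/2}+H|t|^{1/2})$. With $y=H|t|$, this gives
\[
|k_H-k_{2H}|\lesssim H^{1/2}\min(y,y^{-1})(y^{-1/2}+y^{1/2})\lesssim H^{1/2}.
\]
For a finite complex measure $\nu$, let $[\nu]_H$ be the norm of the functional $G\mapsto\int G\,d\nu$ on $X_H(I)$, and let $\|\nu\|$ be its total variation. Since $[\nu]_H^2=\iint k_H(z-z')\,d\nu(z)\,d\bar\nu(z')$, we have
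\begin{equation}\label{eq:dual}
\Big|\int F\,d\nu\Big|\le[\nu]_H\le[\nu]_{2H}+CH^{1/4}\|\nu\|.
\end{equation}

In $C_0(\T\times\R)$, consider the sum of the closed unit ball of $X_{2H}(I)$ and the open ball of radius $2CH^{1/4}$ for the supremum norm. This set is open and convex. If it did not contain $F$, the Hahn--Banach theorem would give $\nu\ne0$ with
\[
\Big|\int F\,d\nu\Big|\ge[\nu]_{2H}+2CH^{1/4}\|\nu\|.
\]
This contradicts \eqref{eq:dual}.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $F\in X_H(I)$ with $\|F\|_{X_H}\le1$. There is a set $E=E(F)\subseteq\T\times\R$ with the following properties.

(i) For $4<p<6$ we have $\int_E|F|^p\lesssim_pH^{p/4-2}$.

(ii) For every $\ell\ge1$ there are $H'\ge H$ with $H'\sim\ell^4H$, and $F^\sharp\in X_{H'}(I)$ with $\|F^\sharp\|_{X_{H'}}\le1$, such that
\[
|F|\le4|F^\sharp|\quad\text{on }\{|F|>\ell H^{1/4}\}\setminus E.
\]
\end{proposition}

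\begin{proof}
Put $H_j=2^jH$ and $F^{(0)}=F$. Iterating Lemma \ref{lem:twoends} gives $F^{(j)}\in X_{H_j}(I)$ of norm at most $1$. For an absolute constant $C$, each function $C^{-1}(F^{(j-1)}-F^{(j)})$ satisfies \eqref{eq:flat} at scale $H_j$. Define
\[
\mathcal R=\sum_{j\ge1}\big(|F^{(j-1)}-F^{(j)}|-6CH_j^{1/4}\big)_+.
\]
Since $1/4-2/p<0$, Proposition \ref{prop:flat} gives $\|\mathcal R\|_p\lesssim H^{1/4-2/p}$. Moreover, with an absolute constant $C_1\ge1$,
\[
|F|\le|F^{(j)}|+C_1H_j^{1/4}+\mathcal R\qquad(j\ge0).
\]
Let $E=\{|F|\le4\mathcal R\}$. Then (i) holds. For (ii), take $F^\sharp=F$ and $H'=H$ if $\ell<2C_1$. Otherwise take $F^\sharp=F^{(j)}$ and $H'=H_j$, where $j$ is maximal with $2C_1H_j^{1/4}\le\ell H^{1/4}$. On the set in question we then have $|F|\le|F^\sharp|+|F|/2+|F|/4$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:super}}\label{sec:proof}

Throughout this section, $1\le H\le N$ and $4<p<6$. By Lemma \ref{lem:bil}(i), every admissible pair satisfies
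\begin{equation}\label{eq:W0}
\int|FG|^2\lesssim H^{-1}.
\end{equation}

\subsection{The iteration}
Recall the definition \eqref{eq:W} of $W$.

\begin{lemma}
For admissible $(F,G)$ and $\ell,m\ge1$,
\begin{align}
W(F,G;\ell)&\lesssim N^{-1}+H^{-1}m^2\ell^{2-p}+W(G,F;m),\label{eq:exchange}\\
W(F,G;\ell)&\lesssim N^{-1}+H^{-1}\ell^{4-p}.\label{eq:universal}
\end{align}
\end{lemma}

\begin{proof}
Let $U=\{|G|>\ell H^{1/4}\}$ and $E=E(G)$. Proposition \ref{prop:structure}(ii) and Lemma \ref{lem:bil}(i) give
\begin{equation}\label{eq:offE}
\int_{U\setminus E}|FG|^2\le16\int|FG^\sharp|^2\lesssim N^{-1}+H^{-1}\ell^{-4}.
\end{equation}
Proposition \ref{prop:structure}(i) gives
\begin{equation}\label{eq:onE}
\int_{U\cap E}|G|^2\lesssim H^{-3/2}\ell^{2-p},\qquad\int_{U\cap E}|G|^4\lesssim H^{-1}\ell^{4-p}.
\end{equation}
Splitting $U\cap E$ according to whether $|F|\le mH^{1/4}$ proves \eqref{eq:exchange}.

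By \eqref{eq:offE} and the second bound in \eqref{eq:onE}, the integral of $|FG|^2$ over $U\cap\{|F|\le|G|\}$ satisfies \eqref{eq:universal}. On the rest of $U$ we have $|F|>\ell H^{1/4}$ and $|G|\le|F|$. There the same argument applies with the two functions interchanged.
\end{proof}

Let $w(M,\ell)$ be the supremum of $W(F,G;\ell)$ over admissible pairs with $\#I'\le M$. No bound on the length of $I$ is imposed.

\begin{lemma}\label{lem:step}
Let $M'=\max(1,M^2/N)$. There is an absolute constant $A\ge1$ such that for $\ell,m\ge1$
\[
w(M,2A\ell)\lesssim N^{-1}+H^{-1}m^2\ell^{2-p}+w(M',m).
\]
\end{lemma}

\begin{proof}
Applying the same Galilean transformation to $F$ and $G$, we may assume $0\in I'$. Then $I$ lies in $[N,\infty)$ or in $(-\infty,-N]$, and the time frequencies of $G$ are bounded by $L=M^2+H$.

Take a Schwartz function $\psi$ on $\R$ with $\hat\psi=1$ on $[-1,1]$. Take an integrable $\phi\ge|\psi|$ with $\supp\hat\phi\subseteq[-1,1]$, for instance a large multiple of $\sum_{j=0}^1(t-j)^{-2}\sin^2((t-j)/2)$. Put $A=\int\phi$, $\phi_L=L\phi(L\,\cdot)$ and $\lambda=\ell H^{1/4}$. With convolution in time, define
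\[
\Omega=\big(|G|^21_{\{|G|>\lambda\}}\big)*\phi_L.
\]
By Cauchy--Schwarz, $|G|\le|G|*\phi_L\le A\lambda+(A\Omega)^{1/2}$. Hence
\[
W(F,G;2A\ell)\le4A\int|F|^2\Omega.
\]

Partition the integers into intervals $\tau$ with $\lfloor M'\rfloor$ elements. The time frequencies of $\Omega$ lie in $[-L,L]$. Those of $F_\tau\overline{F_{\tau'}}$ have modulus at least $2N\dist(\tau,\tau')-2H$. Since $H\le N$, the integral $\int F_\tau\overline{F_{\tau'}}\,\Omega$ vanishes unless $\dist(\tau,\tau')\lesssim M'$. As $\Omega\ge0$, we conclude that
\[
\int|F|^2\Omega\lesssim\sum_\tau\int|F_\tau|^2\Omega=\sum_\tau\int_\R\phi_L(s)\,W\big(F_\tau,G(\cdot,\cdot-s);\ell\big)\,ds.
\]
After normalizing $F_\tau$, each pair on the right is admissible, and its first function has at most $M'$ consecutive frequencies. Apply \eqref{eq:exchange} and use $\sum_\tau\|F_\tau\|_{X_H}^2\le1$.
\end{proof}

\begin{proposition}\label{prop:tail}
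For integers $k\ge1$ let $b_k=2/(1-2^{-k})$. If $(F,G)$ is admissible and $\#I'\le N^{1-2^{-k}}$, then for $\ell\ge1$
\begin{align*}
W(F,G;\ell)&\lesssim_{k,b}N^{-1}+H^{-1}\ell^{-b}\qquad(0<b<b_k),\\
W(G,F;\ell)&\lesssim_{k,b}N^{-1}+H^{-1}\ell^{-b}\qquad(0<b<b_{k+1}).
\end{align*}
\end{proposition}

\begin{proof}
For bounded $\ell$ use \eqref{eq:W0}. We prove the first estimate by induction on $k$, with $M=N^{1-2^{-k}}$. If $k=1$, then $M'=1$, and $w(1,1)=0$ by \eqref{eq:Bern}. Lemma \ref{lem:step} with $m=1$ gives every exponent $b<4=b_1$.

If $k\ge2$, then $M'=N^{1-2^{-(k-1)}}$. Apply the induction hypothesis with an exponent $b'<b_{k-1}$, and take $m=\ell^{(p-2)/(2+b')}$ in Lemma \ref{lem:step}. This gives the exponent $(p-2)b'/(2+b')$. As $p\to6$ and $b'\to b_{k-1}$, it tends to
\[
\frac{4b_{k-1}}{2+b_{k-1}}=b_k.
\]
The second estimate follows from the first by the same computation, using \eqref{eq:exchange} for the pair $(G,F)$.
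\end{proof}

\subsection{Conclusion}
Suppose that an admissible pair satisfies $W(F,G;\ell)\lesssim N^{-1}+H^{-1}\ell^{-b}$ for all $\ell\ge1$. Let $s>0$ and $\Lambda\ge1$. We integrate over the levels of $|G|^2$, using \eqref{eq:W0} for levels below $H^{1/2}$. This gives
\begin{equation}\label{eq:cake}
\int|FG|^2\min(|G|^2,\Lambda)^s\lesssim\frac{\Lambda^s}N+H^{s/2-1}\Big(1+\int_1^{\Lambda^{1/2}}\ell^{2s-1-b}\,d\ell\Big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:asym}]
We use \eqref{eq:cake} with $s=1$ and $\Lambda\le N$, for both $(F,G)$ and $(G,F)$. If $M\le N^{1-\delta}$, Proposition \ref{prop:tail} supplies an exponent $b>2$, so the bracket in \eqref{eq:cake} is $O_\delta(1)$. For the estimates with $M^\varepsilon$ we may therefore assume $N\le M^2$. In that case we use \eqref{eq:universal}, and the bracket is $O(N^{(6-p)/2})=O(M^{6-p})$, with $p$ as close to $6$ as we wish.

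Since $|G|^2\le M$, the choice $\Lambda=M$ proves \eqref{eq:asym1}.

For \eqref{eq:asym2}, take $\Lambda=(MN)^{1/2}\ge H^{1/2}$. The region $\{|F|^2\le\Lambda\}$ is handled by \eqref{eq:cake} for $(G,F)$, because $\Lambda/N=(M/N)^{1/2}$. For the remaining region let $E=E(F)$. If $\lambda\ge H^{1/4}$, Proposition \ref{prop:structure}(ii) gives
\[
|\{|F|>\lambda\}\setminus E|\le16\lambda^{-2}\|F^\sharp\|_2^2\lesssim\lambda^{-6}.
\]
Together with Proposition \ref{prop:structure}(i) and $|G|^2\le M$, this yields
\begin{align*}
\int_{\{|F|^2>\Lambda\}}|F|^4|G|^2&\lesssim M\big(\Lambda^{-1}+\Lambda^{(4-p)/2}H^{p/4-2}\big)\\
&\le(M/N)^{1/2}+(M/N)^{1/2}N^{(6-p)/2}H^{-1/2}.
\end{align*}
If $M\le N^{1-\delta}$ and $6-p\le\delta$, the last term is at most $H^{-1/2}$. If $N\le M^2$, it is at most $M^{6-p}H^{-1/2}$.
\end{proof}

By Section \ref{ssec:red}, this completes the proof of Theorem \ref{thm:main}.

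\begin{proof}[Proof of Theorem \ref{thm:super}]
Localize in time as in \eqref{eq:cutoff} and normalize, to obtain an admissible pair with $H=1/T$ and $|F|^2,|G|^2\le M$. Let $s=q-2$. Then $2s<b_k$, and
\[
|FG|^q\le|FG|^2(|F|^{2s}+|G|^{2s}).
\]
The first estimate of Proposition \ref{prop:tail} applies to both $(F,G)$ and $(G,F)$ with some $b>2s$. Now use \eqref{eq:cake} with $\Lambda=M$. The constant is bounded because $M^s\le N$. The failure for larger $q$ is shown at the end of the next section.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Wave packets}
For integers $1\le L_j\le N_j$, let
\[
f_j=L_j^{-1/2}\sum_{N_j\le n<N_j+L_j}e^{inx}.
\]
Suppose that
\begin{equation}\label{eq:packet}
0\le t\le1/(4L_j^2),\qquad|x-2N_jt|\le1/(4L_j).
\end{equation}
Then the phase $nx-n^2t$ has total variation at most $1/2$ over the range of summation, so $|e^{it\Delta}f_j|\ge L_j^{1/2}/2$. If $L_j=1$, this bound holds everywhere.

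Let $U$ be the set where $0\le t\le T$ and \eqref{eq:packet} holds for all $j$ with $L_j>1$. Then $\cC\gtrsim L_1L_2L_3|U|$. We make four choices.
\begin{enumerate}
\item Let $N_2=N_1$, $L_1=L_2=\lfloor T^{-1/2}\rfloor$ and $L_3=1$. Then $|U|\gtrsim L_1^{-3}$, so $\cC\gtrsim T^{1/2}$.
\item Let $N_2=N_1$, $L_1=L_2=\lfloor(N_1N_3)^{1/2}\rfloor$ and $L_3=N_3$. For small $c>0$, the set $U$ contains $\{0\le t\le c/(N_1N_3),\ |x-2N_1t|\le c/L_1\}$. So $\cC\gtrsim(N_3/N_1)^{1/2}$.
\item Let $N_2=N_3$, $L_1=1$ and $L_2=L_3=\min(N_3,\lfloor T^{-1/2}\rfloor)$. Then $|U|\gtrsim T/L_3$, so $\cC\gtrsim\min(T^{1/2},TN_3)$.
\item Let $L_1=L_2=L_3=N_3$. Then $U$ contains $\{0\le t\le c/(N_1N_3),\ |x|\le c/N_3\}$. So $\cC\gtrsim N_3/N_1$.
\end{enumerate}

\subsection{Major arcs}
For the logarithmic terms we may assume that $N_3$ is large. We follow Bourgain's example \cite{Bo93}, using the data from (2) or (4). In both cases $L_j\ge N_3$ and $U\subseteq\{|x|\le N_3^{-1},\ 0\le t\le N_3^{-2}\}$.

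Let $r\le cN_3^{1/2}$ be odd, and let $1\le a,b\le r$ with $(a,r)=1$. The translates $U+2\pi(b/r,a/r)$ are disjoint in $\T^2$. The sequence $e^{2\pi i(bn-an^2)/r}$ is $r$-periodic, and its mean is a normalized Gauss sum of modulus $r^{-1/2}$. Summation by parts shows that on the corresponding translate
\[
|e^{it\Delta}f_j|\ge L_j^{-1/2}\big(L_jr^{-1/2}/2-Cr\big)\gtrsim(L_j/r)^{1/2}.
\]
With Euler's function $\varphi$, we obtain
\[
\int_{\T^2}\prod_{j=1}^3|e^{it\Delta}f_j|^2\gtrsim L_1L_2L_3|U|\sum_{\substack{r\le cN_3^{1/2}\\ r\text{ odd}}}\frac{\varphi(r)}{r^2}\gtrsim L_1L_2L_3|U|\log N_3.
\]
By time translation invariance of \eqref{eq:tri}, the left side is $O(\cC/T)$. This proves Theorem \ref{thm:lower}.

Finally, take two packets with $M$ frequencies each, at distance comparable to $N$. As in (4), both have size $\gtrsim M^{1/2}$ on a common set of measure $\gtrsim M^{-2}N^{-1}$. So the integral in Theorem \ref{thm:super} is $\gtrsim M^{q-2}/N$. This is unbounded when $M\sim N^{1-2^{-k}}$ and $q>3+\frac1{2^k-1}$. \qed

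\end{document}
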